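# The order of magnitude of the dimension of divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, uniformly for $N\ge\kappa$, the Dushnik–Miller dimension of the divisibility order on $[N/\kappa,N]$ lies between $\frac14-o(1)$ and $1+o(1)$ times $(\log\kappa/\log\log\kappa)^2$. This improves Haiman's upper bound by a factor of order $\log\kappa$ and determines the order of magnitude. For $\kappa=N$ it removes the factor $\log\log\log N$ from the bound of Souza and Versteegen. The lower bound is four times that of Lewis and Souza. It follows from a new lower bound for the dimension of the first $k$ levels of the Boolean lattice.

## 1. Introduction

The *dimension* $\dim P$ of a finite poset $P$ is the least number of linear extensions whose intersection is $P$. Such a family of extensions is a *realiser*. Let $\mathcal D_R$ be the set of positive integers in $R$, ordered by divisibility. Logarithms are natural, $[n]=\{1,\dots,n\}$, and
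$$\Lambda(x)=\frac{\log x}{\log\log x}.$$

### Previous results

Lewis and Souza [11] proved the lower bound, and Souza and Versteegen [12] the upper bound, in
$$\Big(\frac1{16}-o(1)\Big)\Lambda(N)^2\le \dim\mathcal D_{[N]}\le\Big(\frac4{\log 2}+o(1)\Big)\Lambda(N)^2\log\log\log N .$$
Lewis and Souza also showed that $\dim\mathcal D_{[N/\kappa,N]}\le\kappa(\log\kappa)^{1+o(1)}$, independently of $N$. Haiman [5] improved this to
$$\dim\mathcal D_{[N/\kappa,N]}\le 688\,\Lambda(\kappa)^2\log\kappa\qquad(\kappa\ge3).$$
The corresponding lower bound, inherited from initial intervals, is $(\frac1{16}-o(1))\Lambda(\kappa)^2$. To my knowledge these are the best previous bounds, so the order of magnitude was open in both problems.

### New results

**Theorem 1.** *As $\kappa\to\infty$, uniformly over integers $N\ge\kappa$,*
$$\Big(\frac14-o(1)\Big)\Big(\frac{\log\kappa}{\log\log\kappa}\Big)^2\le\dim\mathcal D_{[N/\kappa,N]}\le(1+o(1))\Big(\frac{\log\kappa}{\log\log\kappa}\Big)^2 .$$
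*The upper bound holds for all $N\ge 1$. In particular,*
$$\big(\tfrac14-o(1)\big)\Lambda(N)^2\le\dim\mathcal D_{[N]}\le(1+o(1))\Lambda(N)^2 .$$

The upper bound is a case of the following theorem on weighted multisets.

**Theorem 2.** *Let $L\ge w_0\ge\log2$. Let $w=(w_1,\dots,w_n)$ satisfy $w_i\ge\max(w_0,\log i)$ for all $i$. For a real number $a$, order*
$$\mathcal M=\{S\in\mathbb Z_{\ge0}^n: a\le w\cdot S\le a+L\}$$
*coordinatewise. Then:*

1. *$\dim\mathcal M\le(1+o(1))(L/\log L)^2$ as $L\to\infty$, uniformly in all other parameters;*
2. *$\dim\mathcal M=O(L^2/w_0)$, with an absolute constant.*

The lower bound comes from the poset $\mathcal B^n_{[1,k]}$ of nonempty subsets of $[n]$ of size at most $k$, ordered by inclusion.

**Theorem 3.** *If $k\to\infty$ and $n/k^2\to\infty$, then $\dim\mathcal B^n_{[1,k]}\ge(1-o(1))k^2$.*

We need this for $n=k^{2+o(1)}$. In that range the best previous bound I know is $(\frac14-o(1))k^2$, from Dushnik [2]. Huang and Liu [6] recently proved a lower bound asymptotic to $k^2$ in the analogous problem for cover-free families. Cover-free families give realisers of a special form, so their result does not imply Theorem 3.

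Finally, let $\mathcal P_Q[m,m+\ell]$ be the divisibility order on the monic polynomials over $\mathbb F_Q$ with degree in $[m,m+\ell]$, where $m\ge0$ and $\ell\ge1$. Haiman [5] bounded its dimension by $\min\{910(\ell\log Q)^3/(\log\ell)^2,\ 172\,\ell^3\log Q\}$.

**Corollary 4.** *We always have $\dim\mathcal P_Q[m,m+\ell]=O(\ell^2\log Q)$. For fixed $Q$ and $\ell\to\infty$, uniformly in $m$,*
$$\big(\tfrac14-o(1)\big)(\ell/\log_Q\ell)^2\le\dim\mathcal P_Q[m,m+\ell]\le(1+o(1))(\ell/\log_Q\ell)^2 .$$

### Methods and credit

Graphs of polynomials over a finite field form cover-free families (Kautz and Singleton [9]; Erdős, Frankl and Füredi [3]). Souza and Versteegen use them to sharpen a dimension bound of Kierstead [10], and apply the result separately to $O(\log\log\log N)$ ranges of primes. We use one field for all primes, let the degree grow with the prime, and give larger primes lexicographic priority. A prime then obstructs only smaller primes, and only to an extent proportional to its own logarithm.

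To handle the interval $[N/\kappa,N]$ we use random partitions with opposite tie-breaking, a device of Brightwell, Kierstead, Kostochka and Trotter [1] that Haiman also uses. We apply it separately at each scale of weights, which makes its cost a lower-order term.

The lower bound combines linear programming duality, Kahn's fractional form of the Frankl–Rödl–Pippenger theorem, and a second-moment argument in the style of the Johnson bound.

## 2. The upper bound

A *monomial order* is a translation-invariant total order $\preceq$ on $\mathbb Z^n$ in which $z\succeq0$ for all $z\in\mathbb Z_{\ge0}^n$. Given real linear forms $\phi_1,\dots,\phi_m$, let $\operatorname{lex}(\phi_1,\dots,\phi_m)$ be the translation-invariant order in which $z\succ0$ exactly when the first nonzero term of
$$\phi_1(z),\dots,\phi_m(z),z_1,\dots,z_n$$
is positive. This is a monomial order if the forms have nonnegative coefficients.

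Say that $z$ *passes* a family $\mathcal F$ of monomial orders if $z\succeq0$ in each of them. Monomial orders restrict to linear extensions of $\mathcal M$, and $w\cdot(T-S)\le L$ for $S,T\in\mathcal M$. This gives the following criterion.

> $(*)$ If every $z\in\mathbb Z^n$ that passes $\mathcal F$ and satisfies $w\cdot z\le L$ is coordinatewise nonnegative, then $\dim\mathcal M\le|\mathcal F|$.

### 2.1. The main family

**Lemma 5.** *Let $q$ be prime. There is a family of at most $q^2$ monomial orders on $\mathbb Z^n$ such that every passing $z$ with $\prod_{j:z_j>0}j<q^q$ is nonnegative.*

*Proof.* Write $i\in[n]$ in base $q$ as $\sum_r c_rq^r$, and put $f_i=\sum_r c_rX^r\in\mathbb F_q[X]$. If $i<j$, then $f_j-f_i$ is a nonzero polynomial of degree at most $\log_qj$.

For each $(u,v)\in\mathbb F_q^2$, list the indices $i$ with $f_i(u)=v$ in decreasing order as $i_1>i_2>\cdots$. Include the order $\operatorname{lex}(z_{i_1},z_{i_2},\dots)$ in the family.

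Suppose that $z$ satisfies the product condition and that $z_i<0$. The polynomials $f_j-f_i$ with $j>i$ and $z_j>0$ have at most
$$\sum_{j:z_j>0}\log_qj<q$$
roots in total. Choose $u\in\mathbb F_q$ that is a root of none of them. In the list for $(u,f_i(u))$, every index $j$ preceding $i$ has $z_j\le0$. So $z\prec0$ in that order, and $z$ does not pass. ∎

Apply this to differences of the exponent vectors of integers in $[N]$. Since the $j$th prime exceeds $j$, we already obtain the explicit bound
$$\dim\mathcal D_{[N]}\le q^2\qquad\text{for every prime $q$ with }q^q>N .$$
In the general case, $z=T-S$ may have a very large support. We now exclude such $z$ at small cost.

### 2.2. Forcing a support of small weight

Write $\operatorname{supp}z=\{i:z_i\neq0\}$ and $s_B(z)=\sum_{i\in B}z_i$. The two *block orders* of a set $B=\{i_1,\dots,i_m\}\subseteq[n]$ are
$$\operatorname{lex}(s_B,z_{i_1},\dots,z_{i_m})\quad\text{and}\quad\operatorname{lex}(s_B,-z_{i_1},\dots,-z_{i_m}).$$
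Both are monomial orders, because a nonnegative $z$ with $s_B(z)=0$ vanishes on $B$. If $z$ passes both, then
$$z|_B=0\quad\text{or}\quad s_B(z)\ge1.\tag{1}$$

**Lemma 6.** *Let $J\subseteq[n]$ have $m\ge1$ elements, let $R\ge1$, and let $0<\varepsilon\le\frac12$. There is a family of $O(\varepsilon^{-2}R\log(3m))$ monomial orders such that every passing $z$ satisfies*
$$s_J(z)\ge(1-\varepsilon)\min\{|J\cap\operatorname{supp}z|,\,3R\}.$$

*Proof.* Put $r=\lceil3R\rceil$ and $b=\lceil e^2r/\varepsilon\rceil$. Let $h:J\to[b]$ be uniformly random, and fix $W\subseteq J$ of size $j$, where $1\le j\le r$.

Reveal the values of $h$ on $W$ one at a time. Each repeats an earlier value with conditional probability at most $j/b$. If $|h(W)|<(1-\varepsilon)j$, there are at least $c=\lceil\varepsilon j\rceil$ repeats. This has probability at most
$$\binom jc\Big(\frac jb\Big)^c\le\Big(\frac{ej^2}{cb}\Big)^c\le e^{-\varepsilon j}.$$

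Take $\lceil\varepsilon^{-1}\log(3m)\rceil$ independent maps $h$. Since $\sum_{j\ge1}m^j(3m)^{-j}<1$, they can be fixed so that every $W\subseteq J$ of size at most $r$ has $|h(W)|\ge(1-\varepsilon)|W|$ for one of them.

Our family consists of the block orders of all fibres of these maps. If $z$ passes, then (1) gives $s_J(z)\ge|h(J\cap\operatorname{supp}z)|$ for every chosen $h$. To finish, take $W\subseteq J\cap\operatorname{supp}z$ of size $\min\{|J\cap\operatorname{supp}z|,r\}$. ∎

**Proposition 7.** *Assume the hypotheses of Theorem 2, and let $0<\varepsilon\le\frac12$. There is a family of $O(\varepsilon^{-3}L\log(2L/w_0))$ monomial orders such that every passing $z$ with $w\cdot z\le L$ satisfies*
$$\sum_{i\in\operatorname{supp}z}w_i\le\frac{1+\varepsilon}{1-\varepsilon}\,L .$$

*Proof.* Put $u_j=(1+\varepsilon)^jw_0$, and let $g$ be least with $u_g>L$. Then $g=O(\varepsilon^{-1}\log(2L/w_0))$. Partition $[n]$ into the sets
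$$J_j=\{i:u_j\le w_i<u_{j+1}\}\quad(0\le j<g),\qquad J_g=\{i:w_i\ge u_g\}.$$
We use the following orders.

* For each nonempty $J_j$ with $j<g$, take the family of Lemma 6 with $R=L/u_j$. Since $w_i\ge\log i$, we have $|J_j|\le e^{2u_j}$. Since also $u_j\ge\log 2$, this family has size $O(\varepsilon^{-2}L)$.
* Take the two block orders of $J_g$.
* Take $\operatorname{lex}(\phi)$, where $\phi(z)=w\cdot z-\sum_{j\le g}u_js_{J_j}(z)$. The coefficients of $\phi$ are nonnegative.

Suppose that $z$ passes and $w\cdot z\le L$. The first two items give $s_{J_j}(z)\ge0$ for every $j$. The third gives
$$\sum_{j\le g}u_js_{J_j}(z)\le L .$$
Hence $s_{J_j}(z)\le L/u_j$ for every $j$.

For $j=g$, this and (1) show that $z$ vanishes on $J_g$. For $j<g$, Lemma 6 and the inequality $3(1-\varepsilon)>1$ give $(1-\varepsilon)|J_j\cap\operatorname{supp}z|\le s_{J_j}(z)$. Therefore
$$\sum_{i\in\operatorname{supp}z}w_i\le\sum_{j<g}(1+\varepsilon)u_j\,\frac{s_{J_j}(z)}{1-\varepsilon}\le\frac{1+\varepsilon}{1-\varepsilon}L.\qquad∎$$

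### 2.3. Proof of Theorem 2

For part 1, take $\varepsilon=1/\log L$, and let $q$ be the least prime with $q\log q>\frac{1+\varepsilon}{1-\varepsilon}L$. By the prime number theorem, $q=(1+o(1))L/\log L$.

Combine the families of Proposition 7 and Lemma 5. A passing $z$ with $w\cdot z\le L$ satisfies
$$\sum_{j\in\operatorname{supp}z}\log j\le\sum_{j\in\operatorname{supp}z}w_j<q\log q,$$
so it is nonnegative. By $(*)$,
$$\dim\mathcal M\le q^2+O(L\log^4L)=(1+o(1))(L/\log L)^2.$$

For part 2, apply Proposition 7 with $\varepsilon=\frac12$. This uses $O(L^2/w_0)$ orders. It forces $W=\operatorname{supp}z$ to have total weight at most $3L$, and hence size at most $s=3L/w_0$. The number of subsets of $[n]$ of weight at most $3L$ is at most
$$e^{6L}\prod_i(1+e^{-2w_i})\le e^{6L+2}.$$

Now add random orders, as in [4, 12]. A uniformly random permutation $(i_1,\dots,i_n)$ puts a given $i\in W$ first among $W$ with probability at least $1/s$. By the union bound, some $\lceil s(6L+3+\log s)\rceil=O(L^2/w_0)$ permutations achieve this for every such pair $(i,W)$. Add the corresponding orders $\operatorname{lex}(z_{i_1},\dots,z_{i_n})$. If $z_i<0$, then $z\prec0$ in an order that puts $i$ first among $W$. So $(*)$ applies. ∎

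## 3. A pricing lemma

We use Kahn's fractional version of the Frankl–Rödl–Pippenger theorem; see [7], and [8] for a stronger result.

**Theorem K.** *For every integer $M\ge1$ and every $\theta>0$ there is $\zeta>0$ with the following property. Let $\mathcal H$ be a finite hypergraph whose edges have size at most $M$. Suppose that $t:\mathcal H\to\mathbb R_{\ge0}$ satisfies $\sum_{e\ni v}t(e)\ge1$ for every vertex $v$, and $\sum_{e\ni u,v}t(e)\le\zeta$ for all distinct vertices $u,v$. Then the vertices can be covered by at most $(1+\theta)\sum_et(e)$ edges.*

In our application, codegrees may be large inside certain clusters of bounded size. The next lemma is a dual form of Theorem K that allows this. It gives prices that are additive across clusters and subadditive within them.

**Lemma 8.** *For $A\ge1$, an integer $M\ge1$, and $\varepsilon,\gamma\in(0,1)$, there is $\eta=\eta(A,M,\varepsilon,\gamma)>0$ such that the following holds for all $k,n\ge1$.*

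*Let $U$ be a set of at most $Ak$ points, partitioned into clusters of size at most $M$. Let $(E_y)$ be a finite indexed family of subsets of $U$, each of size at most $M$. Suppose that any two points in different clusters lie together in at most $\eta n/k$ of the $E_y$. Let $\rho$ be the least number of sets needed to cover $U$, each set being an $E_y$ or a singleton.*

*Then there is a monotone subadditive function $\mu:2^U\to\mathbb R_{\ge0}$ such that:*

1. *for all $S\subseteq U$, we have $\mu(S)\le|S|$ and $\mu(S)=\sum_C\mu(S\cap C)$, where $C$ ranges over the clusters;*
2. *$\mu(E_y)\le1+\varepsilon$ for all but at most $\gamma n$ indices $y$;*
3. *$\mu(U)\ge\rho-\varepsilon k$.*

*Proof.* A *piece* is a nonempty subset of a cluster. There are at most $2^MAk$ pieces. Let $e_y$ be the set of nonempty intersections of $E_y$ with clusters, and put $h=Ak/(\varepsilon\gamma n)$.

**A linear program.** The variables are numbers $t_y\in[0,h]$ and, for each cluster $C$, the distribution of a random, possibly empty, family $\pi_C$ of pieces inside $C$. For a piece $P\subseteq C$, write $p_P=\Pr(P\in\pi_C)$. We minimise
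$$\sum_yt_y+\sum_C\mathbb E\,\big|C\setminus\textstyle\bigcup\pi_C\big|$$
subject to
$$p_P\le\sum_{y:P\in e_y}t_y\qquad\text{for every piece }P.\tag{2}$$
Let $\rho^*$ be the optimum. Taking all $t_y=0$ and all $\pi_C=\emptyset$ shows that $0\le\rho^*\le Ak$.

Given multipliers $\alpha_P\ge0$ for (2), write $\alpha(\pi)=\sum_{P\in\pi}\alpha_P$ and define
$$\mu(S)=\min_\pi\Big(\big|S\setminus\textstyle\bigcup\pi\big|+\alpha(\pi)\Big),$$
where $\pi$ ranges over all families of pieces. This function is monotone and subadditive, satisfies conclusion 1, and has $\mu(E_y)\le\alpha(e_y)$. By linear programming duality, the multipliers can be chosen so that $\rho^*$ equals the minimum of the Lagrangian. That is,
$$\rho^*=\mu(U)-h\sum_y\big(\alpha(e_y)-1\big)_+ .$$
Thus $\mu(U)\ge\rho^*$, and at most $Ak/(h\varepsilon)=\gamma n$ indices have $\alpha(e_y)>1+\varepsilon$. This proves conclusion 2. It remains to show that $\rho\le\rho^*+\varepsilon k$.

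**Rounding.** Fix an optimal solution and put $\beta=h\eta n/k=A\eta/(\varepsilon\gamma)$. For points $\sigma,\tau$ in different clusters,
$$\sum_{y:\ \sigma,\tau\in E_y}t_y\le\beta.\tag{3}$$

Let $\theta\in(0,1)$ be chosen below. Call a piece $P$ *common* if $p_P\ge\theta$, and let $e_y'$ be the set of common pieces in $e_y$. Sample the families $\pi_C$ independently, and let $I_P$ be the indicator that $P$ is selected. Define
$$t_y'=t_y\prod_{P\in e_y'}\frac{I_P}{p_P},\qquad Z_P=\sum_{y:P\in e_y}t_y' .$$
The pieces of $e_y$ lie in distinct clusters, so $\mathbb Et_y'=t_y$. Also $t'_y\le\theta^{-M}t_y$.

Fix a common piece $P\subseteq C$ and condition on $I_P=1$. By (2), the conditional mean of $Z_P$ is
$$m_P=p_P^{-1}\sum_{y:P\in e_y}t_y\ge1.$$
Two terms $t_y',t_{y'}'$ of $Z_P$, possibly with $y=y'$, have zero conditional covariance unless $E_y$ and $E_{y'}$ meet the same cluster other than $C$. In that case the covariance is at most $\theta^{-2M}t_yt_{y'}$. Moreover $E_{y'}$ then contains a fixed point of $P$ and one of the at most $M^2$ points in the other clusters met by $E_y$. So (3) bounds the conditional variance of $Z_P$ by $\theta^{-2M}M^2\beta m_P$. Consequently
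$$\mathbb E\big[(1-Z_P)_+\mid I_P=1\big]\le\mathbb E\big[\,|1-Z_P/m_P|\mid I_P=1\big]\le\theta^{-M}M\sqrt\beta.\tag{4}$$

Form a weighted hypergraph whose vertices are the selected common pieces. Give weight $t_y'$ to each nonempty $e_y'$ all of whose members are selected. Give weight $(1-Z_P)_+$ to the singleton $\{P\}$, for each vertex $P$. Add the weights of coinciding edges.

Every vertex now has weighted degree at least $1$. By (3), weighted codegrees are at most $\theta^{-M}\beta$. If $\eta$ is small enough, Theorem K gives a cover of size at most $1+\theta$ times the total weight.

The pieces of any edge all lie in one set $E_y$; for singleton edges this follows from (2). So we obtain a cover of the selected common pieces by sets $E_y$. Cover the remaining points of $U$ by singletons. Each such point lies either in no selected piece or in a selected piece that is not common. Taking expectations and using (4) gives
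$$\rho\le(1+\theta)\rho^*+2^{M+1}Ak\,\theta^{-M}M\sqrt\beta+\theta M2^MAk .$$
Choose first $\theta$ and then $\eta$ small enough in terms of $A,M,\varepsilon,\gamma$. The right side is then at most $\rho^*+\varepsilon k$. ∎

## 4. Proof of Theorem 3

Let $d=\dim\mathcal B^n_{[1,k]}$. We may assume $d\le k^2$, so $d=o(n)$. Restrict a realiser to the singletons. This gives an indexed family $\Sigma$ of $d$ linear orders on $[n]$. Say that $y$ *beats* $x$ in $\sigma$ if $y>_\sigma x$.

Discard the at most $d$ elements that are the maximum of some order. For any other $x$ and any $S\subseteq\Sigma$, let $\rho_x(S)$ be the least size of a set $Y\subseteq[n]\setminus\{x\}$ such that, in every $\sigma\in S$, some member of $Y$ beats $x$. The function $\rho_x$ is monotone and subadditive, and $\rho_x(S)\le|S|$.

If $1\le|Y|\le k$ and $x\notin Y$, some extension in the realiser puts $\{x\}$ above $Y$, and hence above all singletons of $Y$. Thus
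$$\rho_x(\Sigma)\ge k+1 .$$

Fix $0<\varepsilon<\frac1{10}$. Choose $B\ge1$ with $e^{-\varepsilon B}\le\varepsilon^2/20$, and put
$$A=10B,\qquad M=2\lceil A/\varepsilon\rceil .$$
Throughout, $k$ and $n/k^2$ are sufficiently large in terms of $\varepsilon$.

### Step 1. Reduction to bounded intersections

Let $j_\sigma(x)$ be the number of elements that beat $x$ in $\sigma$, and put
$$T_x=\{\sigma:j_\sigma(x)<\lfloor Bn/k\rfloor\}.$$
Each $\sigma$ lies in at most $Bn/k$ of these sets. So the average of $|T_x|$ over $x\in[n]$ is at most $Bk$.

Let $s=\lceil\varepsilon k\rceil$ and $f(x)=\sum_{\sigma\notin T_x}e^{-sj_\sigma(x)/n}$. Choose $s$ independent uniform elements of $[n]$. The expected number of orders outside $T_x$ in which none of them beats $x$ is at most $f(x)$. Hence $\rho_x(\Sigma\setminus T_x)\le s+f(x)$ for every undiscarded $x$. The average of $f$ over $[n]$ is at most
$$\frac dn\sum_{j\ge\lfloor Bn/k\rfloor}e^{-sj/n}\le(1+o(1))\frac{k e^{-\varepsilon B}}{\varepsilon}\le\frac{\varepsilon k}{10}.$$

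By Markov's inequality, there is a set $X_1$ of at least $3n/4$ undiscarded elements $x$ with $|T_x|\le Ak$ and $f(x)\le\varepsilon k$. For these elements, $\rho_x(T_x)\ge(1-2\varepsilon)k$.

For each $x\in X_1$, prune $T_x$ as follows. While some $y$ beats $x$ in more than $M/2$ of the remaining orders, delete those orders. There are at most $\varepsilon k$ steps, and each lowers $\rho_x$ by at most $1$. The resulting sets $V_x\subseteq T_x$ satisfy
$$\rho_x(V_x)\ge(1-3\varepsilon)k,\qquad|V_x\cap V_y|\le M\quad(x\ne y).\tag{5}$$
The second inequality holds because, in each order, one of $x,y$ beats the other.

### Step 2. Clusters

For distinct $\sigma,\tau\in\Sigma$, let $c(\sigma,\tau)$ be the number of $x\in X_1$ with $\sigma,\tau\in V_x$. For fixed $\delta\in(0,1]$, let $\Gamma_\delta$ be the graph on $\Sigma$ in which $\sigma,\tau$ are adjacent if $c(\sigma,\tau)\ge\delta n/k$. By (5), every $\sigma$ satisfies
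$$\sum_{\tau\neq\sigma} c(\sigma,\tau)\big(c(\sigma,\tau)-1\big)\le M(Bn/k)^2 .$$
So $\Gamma_\delta$ has maximum degree at most $2MB^2/\delta^2$ once $\delta n/k\ge2$.

A connected set of at most $M+1$ vertices is the vertex set of a walk of length at most $2M$. Hence $\Gamma_\delta$ has at most $K(\delta)k^2$ such sets, where
$$K(\delta)=(1+2MB^2/\delta^2)^{2M}.$$
By (5), a set of size $M+1$ lies in at most one $V_x$. So for all but $o(n)$ elements $x\in X_1$, every component of $\Gamma_\delta[V_x]$ has size at most $M$.

Define the following functions of $\delta$, which otherwise depend only on $\varepsilon$:
$$K'(\delta)=K(\delta)(1+M/\varepsilon)^{2^M},\qquad \xi(\delta)=\frac{\varepsilon}{4MK'(\delta)},\qquad\gamma(\delta)=\frac{\xi(\delta)\varepsilon^2}{16M^3},$$
$$F(\delta)=\min\Big\{\delta,\ \eta\big(A,M,\varepsilon,\gamma(\delta)\big),\ \frac{\gamma(\delta)}{AM}\Big\}.$$
Let $\delta_0=1$ and $\delta_{j+1}=F(\delta_j)$. Let $N_j$ be the total number of components of the graphs $\Gamma_{\delta_j}[V_x]$, summed over $x\in X_1$. Then $Ank\ge N_0\ge N_1\ge\dots\ge0$. So for some $j<\lceil20AM/\varepsilon\rceil$,
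$$N_j-N_{j+1}\le\frac{\varepsilon nk}{20M}.$$
Put $\delta=\delta_j$ and $\delta'=\delta_{j+1}$, and write $K,K',\xi,\gamma$ for the values at $\delta$. All these numbers belong to a finite set of positive constants depending only on $\varepsilon$.

A *cluster of $x$* is a component of $\Gamma_\delta[V_x]$ that is also a component of $\Gamma_{\delta'}[V_x]$. Merging $r\ge2$ components lowers the count by at least $r/2$. So the graphs $\Gamma_\delta[V_x]$ have in total at most $\varepsilon nk/(10M)$ components that are not clusters. At most $n/10$ elements $x$ have more than $\varepsilon k/M$ of them.

Remove these elements from $X_1$, together with the $o(n)$ elements for which $\Gamma_\delta[V_x]$ has a component larger than $M$. The remaining set $X$ has size at least $n/2$. For $x\in X$, let $U_x$ be the union of the clusters of $x$. We have shown the following.

* **(a)** We have $|U_x|\le Ak$, and $|U_x\cap U_y|\le M$ for $x\ne y$. Every cluster has size at most $M$.
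* **(b)** At most $Kk^2$ different sets occur as clusters of elements of $X$.
* **(c)** If $\sigma,\tau$ lie in different clusters of some element of $X$, then at most $\delta'n/k$ of the sets $U_y$ contain both.
* **(d)** We have $\rho_x(U_x)\ge(1-4\varepsilon)k$.

### Step 3. Prices

For distinct $x,y\in X$, let
$$E_{xy}=\{\sigma\in U_x\cap U_y:y>_\sigma x\}.$$
Then $U_x\cap U_y$ is the disjoint union of $E_{xy}$ and $E_{yx}$.

By (a), (c) and the choice of $\delta'$, Lemma 8 applies to $U_x$ and the family $(E_{xy})_y$. The covering number in that lemma is at least $\rho_x(U_x)$. We obtain price functions $\mu_x$ with
$$\mu_x(U_x)\ge(1-5\varepsilon)k.$$

Call an ordered pair $(x,y)$ of distinct elements of $X$ *faulty* if $\mu_x(E_{xy})>1+\varepsilon$, or if some cluster of $x$ meets two different clusters of $y$.

Fix $x$. The first condition holds for at most $\gamma n$ elements $y$. For the second, there are at most $AMk$ pairs $\{\sigma,\tau\}$ inside clusters of $x$. By (c), each such pair is split between two clusters of $y$ for at most $\delta'n/k$ elements $y$. So the second condition holds for at most $AM\delta'n\le\gamma n$ elements $y$.

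Call $(x,y)$ *bad* if $(x,y)$ or $(y,x)$ is faulty. There are at most $4\gamma n^2$ bad ordered pairs.

### Step 4. Many elements sharing an expensive cluster

Every cluster has price at most $M$, so each $x\in X$ has at least $k/(2M)$ clusters. Call the $\lceil\varepsilon k/M\rceil$ clusters of highest price *leading*, breaking ties arbitrarily, and call the others *ordinary*.

By subadditivity, we can choose a nonnegative vector $\nu_x\in\mathbb R^\Sigma$, supported on the ordinary clusters of $x$, such that for every ordinary cluster $D$,
$$\nu_x(\sigma)\le\mu_x(\{\sigma\})\le1\quad(\sigma\in D),\qquad\sum_{\sigma\in D}\nu_x(\sigma)=\mu_x(D).\tag{6}$$
The leading clusters have total price at most $\varepsilon k+M$. Hence
$$\sum_\sigma\nu_x(\sigma)\ge(1-7\varepsilon)k.\tag{7}$$

The *type* of a leading cluster $C$ of $x$ consists of the set $C$ and the integers $\lfloor\mu_x(P)/\varepsilon\rfloor$ for all $P\subseteq C$. By (b), there are at most $K'k^2$ types. The *class* of a type is the set $Z$ of all $x\in X$ that have a leading cluster of that type.

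Summing over types gives $\sum|Z|\ge\varepsilon nk/(2M)$. The classes with $|Z|<\xi n/k$ contribute at most $\varepsilon nk/(4M)$ to this sum. Therefore
$$\sum_{|Z|\ge\xi n/k}|Z|^2\ge\frac{\xi\varepsilon n^2}{4M}.$$
By (a), two distinct elements lie together in at most $M$ classes. So the numbers of bad ordered pairs inside the classes sum to at most
$$4M\gamma n^2=\frac\varepsilon M\cdot\frac{\xi\varepsilon n^2}{4M}.$$
Hence some class $Z$ has $|Z|\ge\xi n/k$ and contains at most $(\varepsilon/M)|Z|^2$ bad ordered pairs. Let $C$ be the cluster in its type.

### Step 5. The second moment

**Claim.** *If $x,y\in Z$ are distinct and $(x,y)$ is not bad, then $\langle\nu_x,\nu_y\rangle\le(1+2\varepsilon)^2$.*

Put $\lambda=\max\{\mu_x(C),\mu_y(C)\}$. The sets $C\cap E_{xy}$ and $C\cap E_{yx}$ partition $C$. The functions $\mu_x$ and $\mu_y$ differ by at most $\varepsilon$ on subsets of $C$. Subadditivity therefore gives
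$$\mu_x(C\cap E_{xy})+\mu_y(C\cap E_{yx})\ge\lambda-\varepsilon.\tag{8}$$

Let $D$ be an ordinary cluster of $x$ that meets $E_{xy}$. Since the pair is not bad, $D\cap E_{xy}$ lies in a single cluster of $y$. The $\nu_y$-mass of that cluster is $0$ if it is leading, and at most $\mu_y(C)\le\lambda$ if it is ordinary. By (6) and monotonicity, $\nu_x(\sigma)\le\mu_x(D\cap E_{xy})$ for every $\sigma\in D\cap E_{xy}$. Hence
$$\sum_{\sigma\in D\cap E_{xy}}\nu_x(\sigma)\nu_y(\sigma)\le\lambda\,\mu_x(D\cap E_{xy}).$$
Sum over the ordinary clusters $D$. Since $\mu_x$ is additive across clusters and $\mu_x(E_{xy})\le1+\varepsilon$, we get
$$\sum_{\sigma\in E_{xy}}\nu_x(\sigma)\nu_y(\sigma)\le\lambda\big(1+\varepsilon-\mu_x(C\cap E_{xy})\big).$$
Add the same inequality with $x$ and $y$ exchanged, and use (8):
$$\langle\nu_x,\nu_y\rangle\le\lambda(2+3\varepsilon-\lambda)\le(1+2\varepsilon)^2 .$$
This proves the claim.

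By (a) and (6), we have $\langle\nu_x,\nu_y\rangle\le M$ for bad pairs, and $\langle\nu_x,\nu_x\rangle\le Ak$. Let $\bar\nu$ be the average of the vectors $\nu_x$ over $x\in Z$. It has $d$ coordinates, so (7) and the Cauchy–Schwarz inequality give
$$\frac{(1-7\varepsilon)^2k^2}{d}\le\|\bar\nu\|_2^2=\frac1{|Z|^2}\sum_{x,y\in Z}\langle\nu_x,\nu_y\rangle\le(1+2\varepsilon)^2+\varepsilon+\frac{Ak^2}{\xi n}.$$
The last term tends to $0$. Since $\varepsilon$ was arbitrary, $d\ge(1-o(1))k^2$. ∎

## 5. Divisibility orders

**Proof of Theorem 1.** Put $L=\log\kappa$. Let $p_1<p_2<\cdots$ be the primes up to $N$, and put $w_i=\log p_i$ and $w_0=\log2$. Exponent vectors identify $\mathcal D_{[N/\kappa,N]}$ with the poset $\mathcal M$ of Theorem 2, with $a=\log(N/\kappa)$. This gives the upper bound.

For the lower bound, let $N\ge\kappa$ and $b=\lceil N/\kappa\rceil$, so that $b\le2N/\kappa$. Let $n$ be the number of primes up to $L^2$, and put
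$$k=\Big\lfloor\frac{\log(\kappa/2)}{2\log L}\Big\rfloor=\big(\tfrac12+o(1)\big)\Lambda(\kappa).$$
A product of at most $k$ of these primes is at most $\kappa/2$. Thus $Y\mapsto b\prod_{i\in Y}p_i$ embeds $\mathcal B^n_{[1,k]}$ in $\mathcal D_{[N/\kappa,N]}$. By the prime number theorem, $n/k^2\sim2\log L\to\infty$. Theorem 3 now gives the lower bound. ∎

**Proof of Corollary 4.** List the monic irreducible polynomials of degree at most $m+\ell$ as $g_1,g_2,\dots$, in nondecreasing order of degree. At most $Q^r$ of them have degree at most $r$, because $g\mapsto X^{r-\deg g}g$ maps them injectively to monic polynomials of degree $r$. So the weights $w_i=(\deg g_i)\log Q$ satisfy $w_i\ge\log i$. Theorem 2, with $w_0=\log Q$ and $L=\ell\log Q$, gives both upper bounds.

For the lower bound, fix $Q$ and put $r=\lceil2\log_Q\ell\rceil$ and $k=\lfloor\ell/r\rfloor$. There are $n=(1+o(1))Q^r/r$ monic irreducibles of degree $r$, so $n/k^2\ge(1-o(1))r\to\infty$. Sending a set of these irreducibles to $X^m$ times its product embeds $\mathcal B^n_{[1,k]}$ in $\mathcal P_Q[m,m+\ell]$. Apply Theorem 3. ∎

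It remains open whether $\dim\mathcal D_{[N]}/\Lambda(N)^2$ converges. By Theorem 1, all its limit points lie in $[\frac14,1]$.
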